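# Automorphic corrections for all 59 Gritsenko–Nikulin lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsenko and Nikulin showed that exactly 59 elliptically 2-reflective even hyperbolic lattices of rank at least 3 have a lattice Weyl vector. They conjectured that each has an automorphic correction. We prove this conjecture, including the five cases with a compact Weyl chamber. We also show that exactly 55 even lattices of signature $(n,2)$, $n\ge3$, contain a unimodular hyperbolic plane and carry a cusp form with complete 2-divisor.

## 1. Introduction

Let $S$ be an even lattice of signature $(n-1,1)$ with $n\ge3$, and put $Q(x)=x^2/2$. A *root* is a vector of norm 2. Let $W$ be the group generated by the reflections in roots, and let $V^+$ be a component of $\{x^2<0\}$. Fix a closed chamber $C\subset\overline{V^+}$ of $W$, with outward simple roots $P$.

The lattice $S$ is *elliptically 2-reflective* if $[O(S):W]<\infty$. A *lattice Weyl vector* is a vector $\rho\in S\otimes\mathbb Q$ with $(\rho,\alpha)=-1$ for all $\alpha\in P$.

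We write
$$U(m)\oplus S=\{(a,b,s):a\in\mathbb Z,\ b\in m\mathbb Z,\ s\in S\},\qquad Q(a,b,s)=Q(s)-ab.$$
Its symmetric domain is $\Omega=S_{\mathbb R}+iV^+$, via $z\mapsto(Q(z),1,z)$. A vector $r=(a,b,s)$ of positive norm defines the divisor $D_r=\{z:(s,z)=a+bQ(z)\}$. We put $X^\lambda=e^{-2\pi i(\lambda,z)}$.

A *modular form* means a holomorphic function on $\Omega$ some power of which is an ordinary modular form for a finite-index subgroup of $O^+(U(m)\oplus S)$. It has *complete 2-divisor* if its divisor is $\sum D_r$, summed over all roots $\pm r$ of $U(m)\oplus S$.

### Previous results

Gritsenko and Nikulin [GN, Theorem 3.1] proved that exactly 59 elliptically 2-reflective lattices have a lattice Weyl vector. We use their list and their names for these lattices. They also stated the following in [GN, §1].

**Conjecture.** For each of the 59 lattices $S$ and some $m$, there is a holomorphic modular form of positive weight on $U(m)\oplus S$, with integral Fourier coefficients, whose divisor is a multiplicity-one sum of divisors orthogonal to roots.

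Counting the rank 3 results recalled in [GN, §3.5], their work gives corrections for 45 lattices. We use two parts of it.

* For 25 lattices there is a cusp form with complete 2-divisor on $U\oplus S$. These are the 23 lattices $U\oplus K$ of the list with $K$ a root lattice, together with $U(2)\oplus D_4$ and $U(2)\oplus2D_4$ [GN, Theorem 4.3, Proposition 4.1].
* For the four lattices
$$U(12)\oplus A_1,\qquad \langle-2\rangle\oplus(j+1)A_1\cong U(2)\oplus jA_1\quad(j=5,6,7),\tag{E}$$
there is a form with complete 2-divisor, with $m=12,2,2,2$ respectively. See the form $\Delta_1$ of [GN98], and [GN, Theorem 6.1].

All these forms have integral weight, integral coefficients and leading coefficient 1; see also [GN17].

The 14 lattices left open in [GN] are listed below, each with the weight of the form that we construct. A star marks a compact chamber.

| rank | lattice and weight |
|---|---|
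| 3 | $\langle-32\rangle\oplus2A_1$: 5; $\langle-4\rangle\oplus A_2$ (★): 15; $\langle-6\rangle\oplus2A_1$ (★): 9; $\langle-12\rangle\oplus A_2$ (★): 10; $\langle-36\rangle\oplus A_2$ (★): 6 |
| 4 | $U(2)\oplus A_2$: 25; $U(6)\oplus A_2$: 10; $\langle-4\rangle\oplus A_3$: 20; $\langle-8\rangle\oplus3A_1$: 9; $S_{4,27,b}$: 15; $S_{4,28}$ (★): 15 |
| 5 | $\langle-4\rangle\oplus D_4$: 30; $\langle-8\rangle\oplus D_4$: 20; $\langle-16\rangle\oplus D_4$: 15 |

Wang later classified the lattices $2U\oplus L$ with a 2-reflective modular form when $L$ has roots, and treated hyperbolic lattices of rank at least 6 [W1]. He also classified the 2-reflective lattices of signature $(n,2)$ with $n\ge8$ [W2]. These classifications do not cover the table.

Some individual products below are already known. This is so, in particular, when $U\oplus S$ is one of the simple lattices of Bruinier, Ehlen and Freitag [BEF, WW], as happens for $S=U(2)\oplus A_2$. Cho [Ch] obtained by computer reflective products for anisotropic ternary lattices of determinant $-12,-24,-36$. Those products also vanish on mirrors of longer roots, so they are not 2-reflective.

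### New results

**Theorem A.** *The conjecture is true. More precisely, an elliptically 2-reflective lattice $S$ has a lattice Weyl vector $\rho$ if and only if some $U(m)\oplus S$ carries a modular form with complete 2-divisor. The form can be chosen of positive integral weight, with expansion*
$$\Phi=\sum_{w\in W}\det(w)\Big(X^{w\rho}-\sum_{0\ne a\in S^*\cap C}\nu(a)X^{w(\rho+a)}\Big),\qquad\nu(a)\in\mathbb Z.\tag{1}$$
*One can take $m=1$ if and only if $S$ is not one of the four lattices* (E).

By the generators and relations of [GN, §2], the series (1) defines a Lorentzian Kac–Moody superalgebra with real simple roots $P$. As in the examples with $m=1$ in [GN, §5], it is graded by $S^*$. Section 8 shows that $S^*$ cannot in general be replaced by $S$.

**Theorem B.** *Let $T$ be an even lattice of signature $(n,2)$, $n\ge3$, containing $U$. Then $T$ carries a cusp form with complete 2-divisor if and only if $T\cong U\oplus S$, where $S$ is one of the 59 lattices and is not in* (E). *There are exactly 55 such lattices $T$.*

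The main step is a valence inequality. It shows that the one component of a vector-valued cusp form that could obstruct our product vanishes, even if the form itself does not. We apply it to eight lattices and obtain the remaining ones by descent. No computer calculation is used.

## 2. The expansion at the cusp

**Lemma 1.** *Let $\Phi$ have complete 2-divisor on $U(m)\oplus S$.*

1. *The lattice $S$ has a lattice Weyl vector $\rho$ such that $X^\rho$ occurs in $\Phi$.*
2. *If $\Phi$ is a cusp form, then $S$ is elliptically 2-reflective.*
3. *If $S$ is elliptically 2-reflective, a multiple of $\Phi$ has the shape (1) with $\nu(a)\in\mathbb C$.*

*Proof.* Translations by $S$ and elements of $O^+(S)$ preserve the divisor. By Koecher's principle they multiply $\Phi$ by constants, which are roots of unity. Hence $\Phi=\sum f(\lambda)X^\lambda$, where $\lambda$ runs over the points of $\overline{V^+}$ in one rational coset of $S^*$. The zeros on mirrors are simple, so $f(w\lambda)=\det(w)f(\lambda)$ for $w\in W$.

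Suppose $z=x+iy\in D_r$ for a root $r=(a,b,s)$ with $b\ne0$. Then $(z-s/b)^2=2/b^2$. The vector $x-s/b$ is therefore orthogonal to $y$ and has nonnegative norm, which gives $-y^2\le2$. So over the convex set $Y=\{y\in V^+:y^2<-2\}$, the only zeros of $\Phi$ are the simple zeros along $(\alpha,z)\in\mathbb Z$, for roots $\alpha\in S$.

Let $y\in Y$ lie on no mirror. There is a unique $\rho(y)\in S_{\mathbb R}$ such that $X^{-\rho(y)}\Phi$ has an $S$-periodic logarithm on $S_{\mathbb R}+iy$. This vector is constant on each open chamber, and $\rho(gy)=g\rho(y)$ for $g\in O^+(S)$. Let $\rho$ be its value on $C$.

Over a neighbourhood of a general point of the wall of $\alpha\in P$, the form $\Phi$ is $1-X^\alpha$ times a zero-free function. The vector attached to $1-X^\alpha$ is $0$ on the side of $C$ and $\alpha$ on the other side. Thus $s_\alpha\rho=\rho+\alpha$, that is, $(\rho,\alpha)=-1$.

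For general $y\in C$ and $t\to\infty$, a single Fourier term dominates $\Phi(x+ity)$, uniformly in $x$. Its index must be $\rho$. This proves the first claim.

If $\Phi$ is a cusp form, then $f(\rho)\ne0$ forces $\rho^2<0$. The stabiliser of $C$ in $O^+(S)$ fixes $\rho$, so it is finite. This proves the second claim.

Finally, let $\lambda\in C$ with $f(\lambda)\ne0$. By anti-invariance $\lambda$ lies on no mirror. So $(\lambda,\alpha)$ is a negative integer for all $\alpha\in P$, and $(\lambda-\rho,\alpha)\le0$. When the chamber has finite volume, these inequalities say that $\lambda-\rho\in C$. This proves the third claim. ∎

## 3. Admissible lattices

Let $A=S^*/S$ and $\kappa=1+n/2$. Let $N$ be the level of $S$, and let $\omega_S$ be the Weil representation on $\mathbb C[A]$. Our convention is that the $\gamma$-component of a form of type $\omega_S$ has exponents in $Q(\gamma)+\mathbb Z$.

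Call $S$ *admissible* if there is a weakly holomorphic form of weight $1-n/2$ and type $\overline{\omega}_S$ of the shape
$$F=\sum c(t,\gamma)q^t\mathfrak e_\gamma=q^{-1}\mathfrak e_0+O(1).$$
The weight is negative, so $F$ is unique. Put $k(S)=c(0,0)/2$.

Spaces of holomorphic forms for Weil representations have bases with integral coefficients [McG]. Applying this to $\Delta F$, where $\Delta=\eta^{24}$, and using uniqueness, we find an even integer $\ell>0$ such that $\ell F/2$ has integral coefficients.

By [B98, Theorem 13.3], the Borcherds lift of $\ell F$ is a modular form on $U\oplus S$ of weight $\ell k(S)$. Its divisor is $\ell$ times the complete 2-divisor. Its character has finite order, because the arithmetic group has finite abelianisation for $n\ge3$.

Since $\Omega$ is convex, the lift has a holomorphic $\ell$-th root $\Phi_S$. This root has weight $k(S)$ and complete 2-divisor. After normalisation, the same theorem gives near the cusp
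$$\Phi_S=X^\rho\prod_{\lambda\in S^*,\ (\lambda,C^\circ)<0}(1-X^\lambda)^{c(-Q(\lambda),\lambda)},\tag{2}$$
where $C^\circ$ is the interior of $C$.

For $c\mid N$ define
$$A^{c*}=\{\gamma\in A:(\gamma,\beta)\equiv cQ(\beta)\bmod1\text{ whenever }c\beta=0\}.$$
Let $\mu_c$ be the least positive number in $Q(A^{c*})+\mathbb Z$. The group $\Gamma_0(N)$ has $\varphi(\gcd(c,N/c))$ cusps with denominator $c$, each of width $w_c=N/\gcd(c^2,N)$.

**Lemma 2.** *The lattice $S$ is admissible if*
$$\sum_{\text{cusps of }\Gamma_0(N)}w_c\mu_c>\frac{\kappa}{12}\,[SL_2(\mathbb Z):\Gamma_0(N)].\tag{3}$$

*Proof.* By Borcherds' duality theorem [B99, Theorem 3.1], $F$ exists if and only if the coefficient of $q\,\mathfrak e_0$ vanishes in every cusp form $g$ of weight $\kappa$ and type $\omega_S$. We show that the whole component $g_0$ vanishes.

By [B00, Lemma 3.2], a metaplectic matrix $M$ with lower left entry $\pm c$ sends $\mathfrak e_0$ into the span of the $\mathfrak e_\gamma$ with $\gamma\in A^{c*}$. Apply this to $M^{-1}$ and use unitarity. It follows that $g_0|_\kappa M$ is a linear combination of the $g_\gamma$ with $\gamma\in A^{c*}$.

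So $g_0$ is a form on $\Gamma_0(N)$ with a multiplier of finite order. At a cusp with denominator $c$, its order in the local parameter is at least $w_c\mu_c$. If $g_0\neq0$, then (3) contradicts the valence formula for a power of $g_0$. ∎

The next lemma uses two standard operations. The second is the theta contraction underlying quasi-pullback; see [Ma].

**Lemma 3.** *Let $S$ be admissible.*

(a) *Every even overlattice of $S$ is admissible.*

(b) *Let $S'\subset S$ be a primitive hyperbolic sublattice of corank one and rank at least 3, with $\det S/\det S'\ge2$. Then $S'$ is admissible. Moreover $k(S')=k(S)+1$ if a root of $S$ is orthogonal to $S'$, and $k(S')=k(S)$ otherwise.*

*Proof.* (a) For an overlattice $S'$, put $F'_\gamma=\sum F_\beta$, summed over the $\beta\in S'^*/S$ lying above $\gamma\in S'^*/S'$. This form has type $\overline\omega_{S'}$ and principal part $q^{-1}\mathfrak e_0$.

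(b) Let $K$ be the orthogonal complement of $S'$ in $S$. Regard $F$ as a form for $S'\oplus K$, and contract it with the theta series of $K$. The result
$$F'_\gamma=\sum_{y\in K^*,\ \gamma+y\in S^*}F_{\gamma+y}\,q^{Q(y)}$$
has weight $1-(n-1)/2$ and type $\overline\omega_{S'}$.

A negative exponent requires $\gamma+y\in S$ and $y^2<2$. The projection of $S$ to $K\otimes\mathbb Q$ is generated by a vector of norm $\det S/\det S'\ge2$. Hence $y=0$ and $\gamma\in S'$, so the principal part is $q^{-1}\mathfrak e_0$. The constant term of $F'_0$ is $c(0,0)$ plus the number of roots of $K$. ∎

## 4. Construction of the forms

**Proposition 4.** *The following eight lattices satisfy (3), and so are admissible.*

| $S$ | $N$ | denominators $c$ of the cusps | $w_c\mu_c$ | inequality (3) |
|---|---|---|---|---|
| $U(4)\oplus4A_1$ | 4 | 1, 2, 4 | all 1 | $3>2$ |
| $U(4)\oplus D_4$ | 4 | 1, 2, 4 | all 1 | $3>2$ |
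| $U(3)\oplus2A_2$ | 3 | 1, 3 | all 1 | $2>4/3$ |
| $U(6)\oplus A_2$ | 6 | 1, 2, 3, 6 | all 1 | $4>3$ |
| $U(8)\oplus2A_1$ | 8 | 1, 2, 4, 8 | all 1 | $4>3$ |
| $U(9)\oplus A_2$ | 9 | 1, 3, 3, 9 | all 1 | $4>3$ |
| $\langle-16\rangle\oplus D_4$ | 32 | 1, 2, 4, 4, 8, 8, 16, 32 | 7, 4, then six 1s | $17>14$ |
| $\langle-24\rangle\oplus A_2$ | 48 | 1, 2, 3, 4, 4, 6, 8, 12, 12, 16, 24, 48 | 7, 3, 4, then nine 1s | $23>20$ |

*Proof.* The set $A^{c*}$ is compatible with orthogonal sums. It equals $cA$ for $U(m)$, $A_2$ and $D_4$. For $\langle\pm2t\rangle$ we have $A=\mathbb Z/2t$ and $Q(r)=\pm r^2/4t$. Here $A^{c*}=t+cA$ if $c$ and $2t$ have the same 2-adic valuation, and $A^{c*}=cA$ otherwise.

Each entry 1 in the table follows from $w_cQ(A^{c*})\subset\mathbb Z$, which gives $w_c\mu_c\ge1$. Only these lower bounds are needed. The inclusion is automatic for $c=1$ and $c=N$. In the first six rows, the other cases are as follows.

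* For $N=4$, $c=2$, the values of $Q$ are integers. The summand $4A_1$ contributes $4\cdot\frac14$.
* For $N=6$ and $c=2,3$, the values lie in $\frac13\mathbb Z$ and $\frac12\mathbb Z$ respectively.
* For $N=8$ and $c=2,4$, the values lie in $\frac12\mathbb Z$ and $\mathbb Z$ respectively.
* For $N=9$, $c=3$, the values are integers.

For $\langle-16\rangle\oplus D_4$, the values of $Q$ are $-r^2/32+\epsilon$ with $\epsilon\in\{0,\frac12\}$. For even $c$ only $\epsilon=0$ occurs.

* For $c=1$ the width is 32. The squares modulo 16 are $0,1,4,9$, so $\mu_1=7/32$.
* For $c=2$ the width is 8 and $r$ is even. The values are $0,\frac12,\frac78$, so $\mu_2=1/2$.
* For $c=4$ the width is 2 and $4\mid r$. The values lie in $\frac12\mathbb Z$.
* For $c=8,16,32$ we have $8\mid r$, and the values are integers.

For $\langle-24\rangle\oplus A_2$, the values of $Q$ are $-r^2/48+\epsilon$ with $\epsilon\in\{0,\frac13\}$. For $3\mid c$ only $\epsilon=0$ occurs.

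* For $c=1$ the width is 48. The squares modulo 48 are $0,1,4,9,16,25,33,36$, so $\mu_1=7/48$.
* For $c=2$ the width is 12 and $r$ is even. The values of $12Q$ modulo 12 are $0,3,4,7,8,11$.
* For $c=3$ the width is 16 and $3\mid r$. The values of $16Q$ modulo 16 are $0,4,5,13$.
* For $c=4,8,16$ the width is 3 and $4\mid r$. The values lie in $\frac13\mathbb Z$.
* For $c=6$ the width is 4 and $6\mid r$. The values lie in $\frac14\mathbb Z$.
* For $c=12,24,48$ we have $12\mid r$, and the values are integers.

The indices of $\Gamma_0(N)$ in the eight rows are $6,6,4,12,12,12,48,96$. They give the stated right sides. ∎

Five of these lattices are among the 59. The lattices $U(4)\oplus4A_1$, $U(8)\oplus2A_1$ and $U(9)\oplus A_2$ are auxiliary.

We now apply Lemma 3. Write $c_1,c_2$ for the basis of $U(m)$ with $(c_1,c_2)=-m$, write $h$ for a generator of $\langle-2t\rangle$, and write $e_i$ for the generators of $jA_1$. Realise $D_4$ in $\mathbb Z^4$ with orthonormal basis $\varepsilon_i$.

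**Overlattices.** Lemma 3(a) gives seven lattices directly.

* From $U(4)\oplus4A_1$ we get $U(2)\oplus4A_1$.
* From $U(6)\oplus A_2$ we get $U(2)\oplus A_2$ and $U(3)\oplus A_2$.
* From $U(9)\oplus A_2$ we get $S_{4,27,b}$, by adjoining $(c_2-c_1)/3$.
* From $\langle-16\rangle\oplus D_4$ we get $\langle-4\rangle\oplus D_4$.
* From $\langle-24\rangle\oplus A_2$ we get $S_{3,8,b}$, which is defined as its overlattice of index 3. We also get $\langle-6\rangle\oplus A_2\cong U(3)\oplus A_1$. The basis $2c_1+2c_2-3e_1,\ c_1-e_1,\ c_2-e_1$ exhibits this isomorphism.

**Removing a summand $A_1$.** The determinant ratio is 2, and the weight rises by 1. This gives seven more lattices:
$$U(4)\oplus jA_1\ \text{ and }\ U(2)\oplus jA_1\quad(j=1,2,3),\qquad U(8)\oplus A_1.$$
The last of these has the overlattice $S_{3,32,c}=\langle-4\rangle\oplus\langle4\rangle\oplus A_1$, which is our eighth overlattice.

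**Other primitive sublattices.** Put $v=h-3\varepsilon_1-2\varepsilon_2-\varepsilon_3$ in $\langle-16\rangle\oplus D_4$. Put $r_1=\varepsilon_1-\varepsilon_2$, $r_2=\varepsilon_3-\varepsilon_4$ and $r_3=\varepsilon_3+\varepsilon_4$. The $r_i$ are orthogonal roots, $v^2=-2$, and $(v,r_i)=-1$. Together with $\varepsilon_2-\varepsilon_3$, these vectors form a basis.

| $S$ | $S'$ | generators of $S'$ | $\det S/\det S'$ |
|---|---|---|---|
| $U(4)\oplus3A_1$ | $\langle-8\rangle\oplus3A_1$ | $c_1+c_2,\ 3A_1$ | 2 |
| $\langle-8\rangle\oplus3A_1$ | $\langle-8\rangle\oplus2A_1$ | $h,e_1,e_2$ | 2 |
| $\langle-8\rangle\oplus3A_1$ | $\langle-6\rangle\oplus2A_1$ | $h-e_3,e_1,e_2$ | 8/3 |
| $U(4)\oplus D_4$ | $\langle-8\rangle\oplus D_4$ | $c_1+c_2,\ D_4$ | 2 |
| $\langle-8\rangle\oplus D_4$ | $\langle-4\rangle\oplus A_3$ | $h-2\varepsilon_1,\ D_4\cap\varepsilon_1^\perp$ | 2 |
| $U(6)\oplus A_2$ | $\langle-12\rangle\oplus A_2$ | $c_1+c_2,\ A_2$ | 3 |
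| $U(8)\oplus2A_1$ | $\langle-32\rangle\oplus2A_1$ | $c_1+2c_2,\ 2A_1$ | 2 |
| $U(9)\oplus A_2$ | $\langle-36\rangle\oplus A_2$ | $c_1+2c_2,\ A_2$ | 9/4 |
| $\langle-16\rangle\oplus D_4$ | $S_{4,28}$ | $v,r_1,r_2,r_3$ | 16/7 |
| $S_{4,28}$ | $\langle-4\rangle\oplus A_2$ | $2v+r_1-r_2,\ r_1,\ v-r_2$ | 7/3 |

The weight rises by 1 in the second row and is unchanged in the others. Indeed, a ratio greater than 2 excludes an orthogonal root. In the other rows of ratio 2, the complement is generated by $c_1-c_2$, $h-4\varepsilon_1$ or $c_1-2c_2$, and none of these is a root.

We have obtained $5+8+7+10=30$ lattices from the list in [GN, Theorem 3.1]. Comparing with that list gives the following.

**Proposition 5.** *Among the 59 lattices, the 30 that belong neither to* (E) *nor to the 25 recalled in §1 are admissible.*

## 5. The weights

**Proposition 6.** *For these 30 lattices, $k(S)$ is a positive integer.*

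*Proof.* By Lemma 3(b), it suffices to treat the eight lattices of Proposition 4 and the eight overlattices.

Let $E$ be the Eisenstein series of weight $\kappa$ and type $\omega_S$ with constant term $\mathfrak e_0$. Then $\sum F_\gamma E_\gamma$ is weakly holomorphic of weight 2 and level 1, so its constant term vanishes. Hence $-2k(S)$ is the coefficient of $q\,\mathfrak e_0$ in $E$. The formula of Bruinier and Kuss [BK] for this coefficient gives
$$k(S)=\frac{(2\pi)^\kappa}{2\,\Gamma(\kappa)\sqrt{|A|}}\prod_p\delta_p,\tag{4}$$
where $\delta_p$ is the $p$-adic density of the equation $Q=1$ on $U\oplus S$.

Let $\sigma_j$ be the proportion of $s\in S/p^jS$ with $Q(s)\equiv1\bmod p^j$. The density of $ab=t$ on $\mathbb Z_p^2$ is $(1-1/p)(1+\operatorname{ord}_pt)$. Therefore $\delta_p=(1-1/p)\sum_{j\ge0}\sigma_j$. Scaling $s$ by units shows that $\sigma_{j+1}=\sigma_j/p$ for $j\ge1$ if $p$ is odd, and for $j\ge3$ if $p=2$. Thus
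$$\delta_2=\tfrac12(1+\sigma_1+\sigma_2+2\sigma_3),\qquad\delta_3=\tfrac23+\sigma_1.$$

For $p\nmid|A|$ the densities are standard.

* If $n$ is even, $\delta_p=1-\chi(p)p^{-\kappa}$, where $\chi$ is the character of $\mathbb Q\big(\sqrt{(-1)^\kappa|A|}\big)$.
* If $n$ is odd, $\delta_p=1+\chi(p)p^{-(n+1)/2}$, where $\chi$ is the character of $\mathbb Q\big(\sqrt{(-1)^{(n+1)/2}2|A|}\big)$.

Insert the values of $\zeta(2),\zeta(4),\zeta(6)$ and
$$L(3,\chi_{-3})=\frac{4\pi^3}{81\sqrt3},\qquad L(3,\chi_{-4})=\frac{\pi^3}{32},\qquad L(3,\chi_{-8})=\frac{3\pi^3}{64\sqrt2}.$$
For our sixteen lattices, (4) becomes
$$k=\begin{cases}32(n-2)\,\delta_2/d& n=4,5,6,\ |A|=d^2\text{ a power of }2,\\ 27\,\delta_3/2& n=6,\ |A|=81,\\ 36\,\delta_2\delta_3/d& n=4,\ |A|=3d^2,\\ 144\,\delta_2\delta_3/(5d)& n=3,\ |A|=2d^2.\end{cases}$$

Where $\delta_3$ is needed, there are two possibilities. If $Q\bmod3$ is equivalent to $x^2$, then $\delta_3=4/3$. Otherwise it is equivalent to $x^2+y^2$ or $x^2-yz$, and $\delta_3=10/9$. Counting modulo 8 gives the remaining entries.

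| $S$ | $d$ | $\sigma_1,\sigma_2,\sigma_3$ at $p=2$ | $\delta_2$ | $\delta_3$ | $k$ |
|---|---|---|---|---|---|
| $U(4)\oplus4A_1$ | 16 | 1/2, 1/4, 1/8 | 1 | | 8 |
| $U(2)\oplus4A_1$ | 8 | 1/2, 1/4, 1/8 | 1 | | 16 |
| $U(4)\oplus D_4$ | 8 | 3/4, 3/8, 3/16 | 5/4 | | 20 |
| $\langle-16\rangle\oplus D_4$ | 8 | 3/4, 3/8, 3/16 | 5/4 | | 15 |
| $\langle-4\rangle\oplus D_4$ | 4 | 3/4, 3/8, 3/16 | 5/4 | | 30 |
| $U(8)\oplus2A_1$ | 16 | 1/2, 1/2, 1/4 | 5/4 | | 5 |
| $U(3)\oplus2A_2$ | | | | 10/9 | 15 |
| $U(6)\oplus A_2$ | 6 | 3/4, 3/8, 3/16 | 5/4 | 4/3 | 10 |
| $U(2)\oplus A_2$ | 2 | 3/4, 3/8, 3/16 | 5/4 | 10/9 | 25 |
| $U(9)\oplus A_2$ | 9 | 5/8, 5/16, 5/32 | 9/8 | 4/3 | 6 |
| $U(3)\oplus A_2$ | 3 | 5/8, 5/16, 5/32 | 9/8 | 4/3 | 18 |
| $S_{4,27,b}$ | 3 | 5/8, 5/16, 5/32 | 9/8 | 10/9 | 15 |
| $\langle-24\rangle\oplus A_2$ | 6 | 3/4, 3/8, 3/16 | 5/4 | 4/3 | 8 |
| $S_{3,8,b}$ | 2 | 3/4, 3/8, 3/16 | 5/4 | 10/9 | 20 |
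| $U(3)\oplus A_1$ | 3 | 1/2, 5/16, 3/16 | 35/32 | 4/3 | 14 |
| $S_{3,32,c}$ | 4 | 1/2, 1/4, 1/4 | 9/8 | 10/9 | 9 |

All sixteen weights are positive integers. ∎

Together with §4, this table gives the weights stated in the introduction.

## 6. Integrality

An integral principal part gives, a priori, only rational exponents in (2). The following argument removes the denominators.

**Proposition 7.** *If $S$ is admissible and $k(S)\in\mathbb Z$, then the Fourier coefficients of $\Phi_S$ and the exponents in (2) are integers.*

*Proof.* Put $T=U\oplus S$. Since the weight is integral, $\Phi_S$ is modular with trivial character for a finite-index subgroup of $O^+(T)$.

The group $\mathrm{Spin}(T_{\mathbb Q})$ is absolutely almost simple, simply connected, isotropic over $\mathbb Q$, and of real rank 2. It therefore has the congruence subgroup property: every arithmetic subgroup contains a congruence subgroup. This is due to Kneser [Kn] and Raghunathan [Ra]; see the survey [PR]. So $\Phi_S$ is modular for a congruence subgroup of $\mathrm{Spin}(T_{\mathbb Q})$.

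Let $v\in S\cap C^\circ$. The subgroup $\mathrm{Spin}(U_{\mathbb Q}\oplus\mathbb Qv)\cong SL_2$ acts on the curve $z=\tau v$ by Möbius transformations. Hence $\Phi_S(\tau v)$ is an elliptic modular form of weight $2k(S)$ for a congruence subgroup. By (2),
$$\Phi_S(\tau v)=q^{-(\rho,v)}u(q),\qquad u\in1+q\mathbb Q[[q]],\qquad u^\ell\in\mathbb Z[[q]].$$

A form on a congruence subgroup with rational coefficients has bounded denominators [Sh, Theorem 3.52]. Fix a prime $p$, and take the least $j\ge0$ such that $p^ju$ is $p$-integral. If $j>0$, then $p^ju$ is nonzero modulo $p$, while its $\ell$-th power is zero modulo $p$. This is impossible in the domain $\mathbb F_p[[q]]$. So $u\in\mathbb Z[[q]]$.

Now write $\Phi_S=\sum f(\lambda)X^\lambda$, and suppose that $B=\{\lambda:f(\lambda)\notin\mathbb Z\}$ is nonempty. For general $y\in C^\circ$, the function $-(\lambda,y)$ attains its minimum on $B$ at a unique point $\lambda_0$. This persists for nearby $y$, because only finitely many $\lambda$ compete. It therefore holds for some $v\in S\cap C^\circ$.

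The coefficient of $q^{-(\lambda_0,v)}$ in $\Phi_S(\tau v)$ is then congruent to $f(\lambda_0)$ modulo $\mathbb Z$, a contradiction. So all $f(\lambda)$ are integers. The exponents in (2) are integers by induction on $-(\lambda,v)$. ∎

## 7. Proofs of the theorems

### Proof of Theorem A

Lemma 1 shows that a Weyl vector is necessary. For existence, the 25 known lattices and the four lattices (E) are covered by the results recalled in §1. For the other 30, take $\Phi_S$ and apply Propositions 5, 6 and 7. Lemma 1 gives the shape (1).

It remains to exclude $m=1$ for the lattices (E). We use the overlattice principle of Wang [W3, Lemma 4.1], and include a proof.

Suppose that $\Phi$ has complete 2-divisor on $T=U\oplus S$, with $S$ in (E). Then $T$ has the shape $U\oplus U(M)\oplus D$, with $D$ positive definite and nonzero. For such lattices, Bruinier's converse theorem [Br, Theorem 1.2] says that every modular form for the discriminant kernel whose divisor is a combination of special divisors is a multiple of a Borcherds lift. By Koecher's principle this applies to some power $\Phi^\ell$. Let $G$ be the input form, with coefficients $c_G$.

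We claim that the principal part of $G$ is $\ell q^{-1}\mathfrak e_0$. If not, take the largest $t>0$ for which the two differ at some term $q^{-t}\mathfrak e_\gamma$. Choose $s\in\gamma$. The vector $r=(Q(s)-t,1,s)$ is primitive in $T^*$ and has $Q(r)=t$. The lift of $G$ vanishes on $D_r$ to order $\sum_{j\ge1}c_G(-j^2t,j\gamma)$. By maximality of $t$, this differs from the multiplicity of $D_r$ in $\ell$ times the complete 2-divisor. This proves the claim, so $S$ is admissible.

By Lemma 3(a), the overlattice $U(6)\oplus A_1$, respectively $U\oplus jA_1$ with $j=5,6,7$, is admissible. By Lemma 1 it has a lattice Weyl vector. It is also elliptically 2-reflective, because its chambers lie inside chambers of $S$.

But none of these four overlattices is among the 59. For $U\oplus jA_1$, no listed lattice has the same rank and determinant. The only listed lattice of rank 3 and determinant $-72$ contains $A_2$, whereas all inner products in $U(6)\oplus A_1$ are even. This contradiction completes the proof. ∎

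### Proof of Theorem B

Write $T=U\oplus S$. If $T$ carries a cusp form with complete 2-divisor, then $S$ is one of the 59 lattices by Lemma 1. It is not in (E), by Theorem A.

Next, each of the 59 lattices is alone in its genus. By [CS, Chapter 15, Theorem 21], an indefinite integral lattice of rank $n\ge3$ is alone in its genus unless $4^{\lfloor n/2\rfloor}\det$ is divisible by $t^{n(n-1)/2}$ for some nonsquare natural number $t\equiv0,1\bmod4$. In the list, this divisibility occurs only for the two rank 3 lattices of determinant $-128$. For those, the criterion applies after dividing the form by 2. Since $U\oplus S$ determines the genus of $S$, the 55 lattices $T$ are pairwise non-isomorphic.

It remains to show that the 30 forms $\Phi_S$ are cusp forms. Let $I\subset T$ be a primitive isotropic sublattice of rank $j\in\{1,2\}$. It suffices to find a root $r$ orthogonal to $I$. The boundary component of $I$ then lies in the closure of $D_r$, so $\Phi_S$ vanishes on it.

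Consider the even overlattice $T'=T+(I_{\mathbb Q}\cap T^*)$. The isotropic sublattice $I_{\mathbb Q}\cap T^*$ is primitive in $T'^*$, so
$$T'\cong jU\oplus(I^\perp/I).$$
Also $T'=U\oplus S'$ for an overlattice $S'$ of $S$. By Lemmas 3(a) and 1, $S'$ is one of the 59 lattices. Uniqueness in its genus gives
$$S'\cong(j-1)U\oplus(I^\perp/I).$$

If $j=1$, then $I^\perp/I\cong S'$ contains a root. If $j=2$, then $K=I^\perp/I$ also contains a root. Otherwise no mirror of $U\oplus K$ would pass through the cusp given by a basis vector of $U$. The infinite group of translations at that cusp would then preserve a chamber, contradicting elliptic 2-reflectivity.

In both cases, the root lifts to a root of $I^\perp$. ∎

## 8. The grading lattice

The general definition in [GN, §2] writes $a\in S$ in (1), while the products in [GN, §5] run over $S^*$. The dual lattice cannot be avoided in general, even if the divisor is allowed to be incomplete.

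Suppose a nonconstant form on $U(m)\oplus S$ vanishes only on divisors of roots and has Fourier support in $\rho+S$. Its divisor is then invariant under translation by every $\lambda\in S^*$. This translation acts by
$$(a,b,s)\mapsto(a+(s,\lambda)+bQ(\lambda),\ b,\ s+b\lambda).$$
So every root occurring in the divisor satisfies $bQ(S^*)\subset\mathbb Z$, that is, $N\mid b$. The form is therefore 2-reflective for $U(N)\oplus S$.

For $S=U\oplus E_7$, this would make $U\oplus U(4)\oplus E_7$ a 2-reflective lattice. It is not in Wang's classification in signature $(9,2)$ [W2, Theorem 1.2].
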